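\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lor}{\mathcal{L}^{p(\cdot),q(\cdot)}(\mathbb{R}^n)}

\title[The exact range of atoms for anisotropic Hardy spaces]{The exact range of atoms for anisotropic Hardy spaces modelled on function lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary ball quasi-Banach function space $X$ and an arbitrary expansive dilation, we determine all $1\le r\le\infty$ and $s\ge 0$ for which the Hardy space modelled on $X$ is characterized by $L^r$-atoms with vanishing moments up to order $s$. No maximal inequality, convexity or duality is assumed. For the anisotropic Hardy-Lorentz spaces with variable exponents $p(\cdot),q(\cdot)$, the answer depends only on $p(0)$, $p(\infty)$ and the dilation.
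\end{abstract}

\maketitle

\section{Introduction}

Since the work of Fefferman and Stein \cite{FS}, Coifman \cite{Co} and Latter \cite{La}, Hardy spaces have had two descriptions, one by maximal functions and one by atoms. Str\"omberg and Torchinsky \cite{ST}, working with doubling weights, measured a sum of atoms by the norm of the corresponding sum of characteristic functions. In this form the atomic description makes sense when $L^p$ is replaced by another function space.

Bownik \cite{Bow} developed the theory for a general expansive dilation, and Liu, Yang and Yuan \cite{LYY} extended it to Lorentz spaces. Almeida, Betancor and Rodr\'{\i}guez-Mesa \cite{ABR} then studied the spaces $H^{p(\cdot),q(\cdot)}(\R^n,A)$ modelled on the variable Lorentz spaces of Ephremidze, Kokilashvili and Samko \cite{EKS}. Their atomic characterization \cite[Theorem 1.2]{ABR} requires sufficiently many vanishing moments. For $L^r$-atoms with $r<\infty$ it also requires that $p(0)<q(0)$ and that $r$ be large.

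Sawano, Ho, Yang and Yang \cite{SHYY} gave a general theory for ball quasi-Banach function spaces $X$. Its anisotropic version is due to Wang, Yan and Yang \cite{WYY} (see also \cite[Section 2]{LiYY}). These works assume a Fefferman-Stein vector-valued inequality, that a power of $X$ is a Banach space, and a maximal inequality on the associate space of that power. The relation between such assumptions is studied in \cite{SIN}. Recently Rocha \cite{Ro} verified them for the variable Lorentz spaces in the isotropic case. This gives the range $r>\max\{1,p_+,q_+\}$, with moments up to order $\lfloor n(1/\theta-1)\rfloor$, where $\theta<\min\{1,p_-,q_-\}$ and the subscripts denote essential bounds.

All these atomic theorems give sufficient conditions. In this paper we find necessary and sufficient conditions, for every $X$. We begin with the definitions.

Let $A$ be a real $n\times n$ matrix, let $\lambda_-$ be the smallest modulus of its eigenvalues, and assume that $\lambda_->1$. We put $b=|\det A|$. As in \cite[Section 2]{Bow}, we fix an open ellipsoid $\Delta$, centred at $0$, with $|\Delta|=1$ and $\overline\Delta\subset A\Delta$. We write $B_k=A^k\Delta$ and choose $\omega\in\N=\{0,1,\dots\}$ with $B_k+B_k\subset B_{k+\omega}$. The step quasinorm $\rho$ equals $b^k$ on $B_{k+1}\setminus B_k$. A \emph{ball} is a set $D=x+B_k$. Its level is $\ell(D)=k$, and $D^{(m)}=x+B_{k+m}$. The Hardy-Littlewood maximal operator over these balls, $M_{HL}$, is of weak type $(1,1)$.

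Let $\varphi_k=b^{-k}\varphi(A^{-k}\cdot)$, and let $S_N$ consist of those $\varphi\in S(\R^n)$ with $(1+\rho)^N|\partial^\alpha\varphi|\le1$ for $|\alpha|\le N$. The grand maximal function of $f\in S'(\R^n)$ is
$$M_Nf(x)=\sup\{|f*\varphi_k(y)|:\ \varphi\in S_N,\ k\in\Z,\ y\in x+B_k\}.$$

A \emph{ball quasi-Banach function space} is a quasinormed space $X$ of measurable functions which contains the characteristic functions of balls and has the following two properties: $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$ (the Fatou property). Here $\|f\|_X=\infty$ if $f\notin X$. The Hardy space $H_{X,N}(\R^n,A)$ consists of the $f\in S'(\R^n)$ for which the quasinorm $\|M_Nf\|_X$ is finite.

Let $1\le r\le\infty$ and $s\in\N$. An \emph{$(r,s)$-atom} associated with a ball $D$ is a complex function $a$ supported in $D$ (that is, vanishing outside $D$) such that $\|a\|_r\le|D|^{1/r}$ and $\int a(x)x^\alpha dx=0$ for $|\alpha|\le s$. By a \emph{family} we mean a finite or countable list of pairs $(\lambda_j,D_j)$, with $\lambda_j>0$ and $D_j=x_j+B_{\ell_j}$. To it we attach the functions
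$$F=\sum_j\lambda_j\chi_{D_j},\qquad F_m=\sup_{k\in\Z}\sum_{j:\,\ell_j=k}\lambda_j\chi_{D_j^{(m)}},\quad m\in\N.$$
The space $H_X^{r,s}(\R^n,A)$ consists of the sums $f=\sum_j\lambda_ja_j$, convergent in $S'(\R^n)$, where $a_j$ is an $(r,s)$-atom associated with $D_j$ and $F\in X$. Its quasinorm is the infimum of $\|F\|_X$ over these representations. This is the definition in \cite{ABR}, with the factor $\|\chi_{D_j}\|_X^{-1}$ moved from the atom to the coefficient.

Two indices of $X$ govern the problem. Let $p_X$ be the supremum of those $p\in(0,1]$ for which
\begin{equation}\label{defp}
\|F_m\|_X\le Cb^{m/p}\|F\|_X
\end{equation}
for all families and all $m\in\N$. If there is no such $p$, we put $p_X=0$. When $p_X>0$ we define
$$s_X=\Big\lfloor\Big(\frac1{p_X}-1\Big)\frac{\ln b}{\ln\lambda_-}\Big\rfloor .$$
A family is \emph{layered} if each $\lambda_j$ is an integer power of $2$ and the sets having the same coefficient are pairwise disjoint. Let $r_X$ be the infimum of those $t\in(0,\infty)$ for which
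\begin{equation}\label{defr}
\Big\|\sum_j\lambda_j\chi_{E_j}\Big\|_X\le C\varepsilon^{1/t}\|F\|_X
\end{equation}
for all layered families, all $0<\varepsilon\le1$ and all measurable $E_j\subset D_j$ with $|E_j|\le\varepsilon|D_j|$. If there is no such $t$, we put $r_X=\infty$.

Our first theorem shows that decomposition into atoms is always possible.

\begin{Th}\label{Th1}
Let $s,N\in\N$, and let $f\in S'(\R^n)$ satisfy $M_Nf<\infty$ a.e. There are a family $(\lambda_j,D_j)$ and $(\infty,s)$-atoms $a_j$ associated with $D_j$ such that $f=\sum_j\lambda_ja_j$ unconditionally in $S'(\R^n)$ and, for every $\theta>0$,
$$\Big(\sum_j\lambda_j^\theta\chi_{D_j}\Big)^{1/\theta}\le CM_Nf .$$
The constant depends only on $A,s,N$ and $\theta$.
\end{Th}

The next theorem is the main result.

\begin{Th}\label{Th2}
Let $X$ be a ball quasi-Banach function space, $1\le r\le\infty$, $s\in\N$ and $N\ge s+2$. The following are equivalent.
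\begin{enumerate}
\item[(i)] $H_{X,N}(\R^n,A)=H^{r,s}_X(\R^n,A)$, with equivalent quasinorms.
\item[(ii)] $\|M_N(\sum_j\lambda_ja_j)\|_X\le C\|F\|_X$ for all finite families and all $(r,s)$-atoms $a_j$ associated with $D_j$.
\item[(iii)] $p_X>0$, $s\ge s_X$, and either $r>r_X$, or else $r=r_X=\infty$ and all families satisfy
\begin{equation}\label{Linf}
\Big\|\sup_{k\in\Z}\,b^{-k}\sum_{j:\,\ell_j\ge k}\lambda_j|D_j\cap(\cdot+B_k)|\Big\|_X\le C\|F\|_X .
\end{equation}
\end{enumerate}
In that case every series $\sum_j\lambda_ja_j$ of $(r,s)$-atoms with $F\in X$ converges unconditionally in $S'(\R^n)$.
\end{Th}

For isotropic dilations \eqref{Linf} follows from $p_X>0$, so the two indices give the whole answer. For general dilations \eqref{Linf} cannot be omitted (Remark \ref{Rem2}). By Theorem \ref{Th1}, under (iii) one may also replace $F$ in the atomic quasinorm by $(\sum_j\lambda_j^\theta\chi_{D_j})^{1/\theta}$, $0<\theta\le1$, as is done in \cite{SHYY,WYY}.

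Finite decompositions require no further assumption on $X$.

\begin{Th}\label{Th3}
Suppose that $1<r<\infty$ and that the conditions of Theorem \ref{Th2} hold. If $f$ is a finite linear combination of $(r,s)$-atoms, then $\|M_Nf\|_X$ is equivalent to the infimum of $\|F\|_X$ over the finite representations of $f$ by $(r,s)$-atoms.
\end{Th}

We now return to the setting of \cite{ABR}. The class $\mathbb P_0$ consists of the measurable $p:(0,\infty)\to(0,\infty)$ which are bounded, essentially bounded away from zero, and have limits $p(0)$, $p(\infty)$ such that $|p(t)-p(0)|\le C/|\ln t|$ for $t\le1/2$ and $|p(t)-p(\infty)|\le C/\ln(e+t)$ for all $t$. For $p,q\in\mathbb P_0$, the space $\Lor$ has the quasinorm $\|t^{1/p(t)-1/q(t)}f^*(t)\|_{L^{q(\cdot)}(0,\infty)}$, where $f^*$ is the decreasing rearrangement. For this $X$, the spaces $H_{X,N}$ ($N$ large) and $H_X^{r,s}$ are denoted by $H^{p(\cdot),q(\cdot)}$ and $H^{p(\cdot),q(\cdot),r,s}$.

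\begin{Th}\label{Th4}
Let $p,q\in\mathbb P_0$, $1\le r\le\infty$ and $s\in\N$. Then $H^{p(\cdot),q(\cdot)}(\R^n,A)=H^{p(\cdot),q(\cdot),r,s}(\R^n,A)$, with equivalent quasinorms, if and only if
$$r>\max\{p(0),p(\infty)\}\quad\text{and}\quad s\ge\Big\lfloor\Big(\frac1{\min\{1,p(0),p(\infty)\}}-1\Big)\frac{\ln b}{\ln\lambda_-}\Big\rfloor .$$
\end{Th}

Thus the hypothesis $p(0)<q(0)$ can be removed from \cite[Theorems 1.2 and 1.3]{ABR}, and $q$ plays no role. More generally, we compute $p_X$ and $r_X$ for every rearrangement invariant space in terms of its Boyd indices.

The proof of Theorem \ref{Th1} uses Calder\'on's telescoping method \cite{Ca} (see also \cite{DKKP}). Pointwise bounds of this kind are implicit in the classical constructions, such as those of \cite{ST,Bow}; we need one with no density or decay assumption. The main difficulty in Theorem \ref{Th2} is the necessity of (iii), including the failure at both critical indices. Different atoms may cancel, and in a space without convexity we cannot average over random signs inside the quasinorm. We choose the signs level by level, gain a factor $\sqrt L$ on each block of $L$ levels, and turn this gain into a strict inequality for a spectral radius. Submultiplicativity is used as in Boyd's theorem and its extensions \cite{Mo,LP}.

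Section 2 contains the covering and stopping time lemmas. Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} are proved in Sections 3, 4 and 5. In Section 6 we compute the indices and deduce Theorem \ref{Th4}. The letter $C$ stands for positive constants, not always the same.

\section{Auxiliary results}

By the Aoki-Rolewicz theorem and the Fatou property, there is $\kappa\in(0,1]$ such that
\begin{equation}\label{AR}
\Big\|\sum_j|f_j|\Big\|_X^\kappa\le C\sum_j\|f_j\|_X^\kappa .
\end{equation}
The Fatou property also extends inequalities between positive quantities from finite to countable families, and we use this without comment. Since $\varphi(\cdot+z)\in C_\varphi(1+\rho(z))^NS_N$ for $\varphi\in S(\R^n)$, we have
\begin{equation}\label{test}
|f*\varphi_k(y)|\le C_\varphi(1+b^{-k}\rho(x-y))^NM_Nf(x),\qquad x,y\in\R^n,\ k\in\Z.
\end{equation}

We use Christ's dyadic cubes \cite{Ch} on $(\R^n,\rho)$, in the form given in \cite[Theorem 2.2]{HK}. After repeating and relabelling generations, they provide $\tau\in\N$ and Borel partitions $\D_k$ of $\R^n$, $k\in\Z$, such that $\D_k$ refines $\D_{k+1}$ and
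$$x_Q+B_{k-\tau}\subset Q\subset D_Q:=x_Q+B_k,\qquad Q\in\D_k .$$
A cube always comes with its level $\ell(Q)=k$. We write $P\preceq Q$ if $P\subset Q$ and $\ell(P)\le\ell(Q)$. The parent of $Q$ has measure at most $c_0|Q|$, where $c_0=b^{\tau+1}$, and Lebesgue's differentiation theorem holds along cubes. For $D=x+B_k$, let $Q(D)$ be the cube of $\D_{k-\omega}$ containing $x$. Then $Q(D)\subset D$ and $D^{(m)}\subset D_{Q(D)}^{(m+2\omega)}$ for $m\in\N$.

For $G\ge0$ and for a nonnegative sequence $c=(c_Q)$ we put
$$\I_mG(x)=\sup\Big\{\operatorname*{ess\,inf}_QG:\ x\in D_Q^{(m)}\Big\},\qquad \|c\|=\Big\|\sup_Qc_Q\chi_Q\Big\|_X .$$
We call $X$ \emph{doubling} if $\|\I_mG\|_X\le C_m\|G\|_X$ for every $m\in\N$. Equivalently, $\|\sup_Qc_Q\chi_{D_Q^{(m)}}\|_X\le C_m\|c\|$ for all finitely supported $c$. If $G\ge\sum_Qc_Q\chi_Q$, then
\begin{equation}\label{large}
\sum_{\ell(Q)\ge k}c_Q\chi_Q(y)\le\I_{m+\omega}G(x),\qquad y\in x+B_{k+m},
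\end{equation}
because the left side is constant on the cube of $\D_k$ containing $y$.

\begin{Lem}\label{thin}
Let $\Lambda\ge2$ and let $c\ge0$ be finitely supported. There is a finitely supported $c'\ge0$ such that
\begin{enumerate}
\item[(a)] $c'_P\ge\Lambda c'_Q$ whenever $P\prec Q$ and $c_P'>0$;
\item[(b)] every $Q$ has some $Q'\succeq Q$ with $c'_{Q'}\ge c_Q$;
\item[(c)] $\sum_Qc'_Q\chi_Q\le2\Lambda\sup_Qc_Q\chi_Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Round each positive $c_Q$ up to a power of $\Lambda$. Then replace by zero the value at each cube that has a strict ancestor with at least the same rounded value. Properties (a) and (b) are clear, and (c) follows by summing a geometric series.
\end{proof}

By (b),
\begin{equation}\label{thin2}
\sup_Qc_Q\chi_{D_Q^{(m)}}\le\sup_Qc'_Q\chi_{D_Q^{(m+\omega)}} .
\end{equation}
Applying \eqref{defp} to the family $(c'_Q,D_Q^{(-\tau)})$, we see that \emph{$X$ is doubling whenever $p_X>0$}.

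We need the following form of Whitney's lemma.

\begin{Lem}\label{Wh}
If $U\ne\R^n$ is open, there are countably many balls $W_i\subset U$, each meeting at most $C$ of the others, such that every ball $D$ with $D^{(5\omega)}\subset U$ lies in some $W_i$. The constant does not depend on $U$.
\end{Lem}

\begin{proof}
For $x\in U$ let $d(x)=\max\{k:x+B_k\subset U\}$. If $y\in x+B_{d(x)-\omega}$, then $|d(y)-d(x)|\le\omega$. Take a maximal disjoint collection of balls $x_i+B_{d(x_i)-5\omega}$, and put $W_i=x_i+B_{d(x_i)-\omega}$. Intersecting balls $W_i$ have levels differing by at most $2\omega$, so a comparison of measures bounds the number of neighbours. For $x\in U$, the ball $x+B_{d(x)-5\omega}$ meets some $x_i+B_{d(x_i)-5\omega}$. Then $d(x)\le d(x_i)+2\omega$, and $x+B_{d(x)-5\omega}\subset x_i+4B_{d(x_i)-3\omega}\subset W_i$.
\end{proof}

The next lemma reduces general families to layered ones.

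\begin{Lem}\label{group}
Let $X$ be doubling, $1\le r<\infty$ and $m\in\N$. Consider finitely many cubes $Q_j$, numbers $\lambda_j>0$, and functions $g_j\ge0$ supported in $D_{Q_j}^{(m)}$ with $\|g_j\|_r\le\lambda_j|Q_j|^{1/r}$. The indices $j$ can be partitioned into sets $J_i$, to which correspond balls $W_i$ and numbers $\mu_i$, so that
\begin{enumerate}
\item[(a)] $(\mu_i,W_i)$ is a union of at most $C$ layered families, and $\|\sum_i\mu_i\chi_{W_i}\|_X\le C\|\sum_j\lambda_j\chi_{Q_j}\|_X$;
\item[(b)] $D_{Q_j}^{(m)}\subset W_i$ for $j\in J_i$;
\item[(c)] $h_i=\sum_{j\in J_i}g_j$ satisfies $\|h_i\|_r\le C\mu_i|W_i|^{1/r}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $G=\sum_j\lambda_j\chi_{Q_j}$, and define $k_j\in\Z$ by $2^{k_j}<\sum_{j':\,Q_{j'}\succeq Q_j}\lambda_{j'}\le2^{k_j+1}$. Then $G>2^{k_j}$ on $Q_j$. By considering, at a given point, the cube of lowest level that occurs in the sum, we also get
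\begin{equation}\label{layer}
\sum_{j:\,k_j=k}\lambda_j\chi_{Q_j}\le2^{k+1}.
\end{equation}
Apply Lemma \ref{Wh} to $U_k=\bigcup_{k_j=k}D_{Q_j}^{(m+5\omega)}$ and give its balls the coefficient $2^k$. Assign each $j$ with $k_j=k$ to one of these balls containing $D_{Q_j}^{(m)}$, and discard the unused balls. This gives (b). For each $k$ the balls split into at most $C$ disjoint collections. Moreover $\sum_i\mu_i\chi_{W_i}\le C\sum_k2^k\chi_{U_k}\le C\I_{m+5\omega}G$, so (a) holds.

For $r=1$, (c) follows by integrating \eqref{layer} over $W_i$. For $r>1$, let $h\ge0$ and $\|h\|_{r'}=1$. H\"older's inequality, \eqref{layer} and Kolmogorov's inequality give
$$\int h_ih\le C\sum_{j\in J_i}\lambda_j\int_{Q_j}(M_{HL}h^{r'})^{1/r'}\le C\mu_i\int_{W_i}(M_{HL}h^{r'})^{1/r'}\le C\mu_i|W_i|^{1/r}.\qedhere$$
\end{proof}

\section{A pointwise decomposition (proof of Theorem \ref{Th1})}

We first treat bounded functions, whose moments we move out to infinity.

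\begin{Lem}\label{bdd}
Every $g\in L^\infty(\R^n)$ can be written a.e. as $C\|g\|_\infty\sum_ia_i$, where the $a_i$ are $(\infty,s)$-atoms associated with balls $V_i$ and $\sum_i\chi_{V_i}\le C$.
\end{Lem}

\begin{proof}
Cover $\overline{B_2}\setminus B_0$ by finitely many balls whose closures avoid $0$. Their images under the powers of $A^2$ cover $\R^n\setminus\{0\}$. So we may assume that $g$ is supported in $\bigcup_{k\in\Z}A^{2k}V_0$, where $V_0$ is one of these balls.

The balls $V_0$ and $A^2V_0$ lie in the same component of $\R^n\setminus\{0\}$. Join them by a chain $V_0,V_1,\dots,V_L=A^2V_0$ of balls whose closures avoid $0$, consecutive balls intersecting. Extend the chain to $i\in\Z$ by $V_{i+L}=A^2V_i$. These balls have bounded overlap.

Write $g=\sum_ig_i$, where the $g_i$ have disjoint supports contained in $V_i$. Let $\pi_i$ be the product of $\chi_{V_i\cap V_{i+1}}$ and a polynomial of degree at most $s$, chosen to have the same moments up to order $s$ as $\sum_{i'\le i}g_{i'}$. Rescaling by a power of $A^2$ to the case $0\le i<L$, we see that $|\pi_i|\le C\|g\|_\infty$. The functions $g_i+\pi_{i-1}-\pi_i$ are the required multiples of atoms.
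\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Choose $s'\ge s$ with $\lambda_-^{s'+1}>b^N$. Take $\varphi\in C_c^\infty(B_{-1})$ with integral $1$ and vanishing moments of orders $1,\dots,s'$. Put
$$\psi=\varphi-\varphi_1,\quad\eta=\varphi+\varphi_1,\quad\Phi=\varphi*\varphi,\qquad u_k=f*\eta_k,\quad v_k=f*\Phi_k .$$
The function $\psi$ is supported in $B_0$ and has vanishing moments up to order $s'$. We have $\psi_k*u_k=v_k-v_{k+1}$, and $v_k\to f$ in $S'(\R^n)$ as $k\to-\infty$ \cite[Lemma 3.8]{Bow}. The function
$$f^+(x)=\sup\{|u_k(y)|+|v_k(y)|:\ k\in\Z,\ y\in x+B_{k+6\omega}\}$$
is lower semicontinuous, and $f^+\le CM_Nf$ by \eqref{test}. We consider only those $j\in\Z$ with $2^j>\mu:=\inf f^+$. For them, the open set $\Omega_j=\{f^+>2^j\}$ is not $\R^n$.

Define the tents $T_m(U)=\{(y,k)\in\R^n\times\Z:y+B_{k+m}\subset U\}$, and put $T^j=T_{6\omega}(\Omega_j)$. Then $\bigcap_jT^j=\emptyset$, since $f^+<\infty$ a.e., and
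\begin{equation}\label{out}
|u_k(y)|+|v_k(y)|\le2^j,\qquad(y,k)\notin T^j .
\end{equation}
For a measurable $R\subset T^j$ with sections $R_k$, let $f_R^K=\sum_{k\ge K}\psi_k*(u_k\chi_{R_k})$.

\emph{Convergence.} We claim that, for $h\in S(\R^n)$,
\begin{equation}\label{abs}
\sum_{k\in\Z}\int_{(T^j)_k}|u_k(y)|\,\Big|\int\psi_k(x-y)h(x)dx\Big|\,dy<\infty .
\end{equation}
Fix $x_0\notin\Omega_j$ and put $w(y)=1+\rho(y-x_0)$. In this paragraph constants may depend on $f,h,x_0$. By \eqref{test}, $|u_k|\le C\max\{1,b^{-kN}\}w^N$. For $k\le0$, Taylor's formula bounds the inner integral by $C\|A^k\|^{s'+1}w(y)^{-N-2}$. These terms are summable, because $\|A^{-m}\|^{1/m}\to1/\lambda_-$. If $k>0$ and $(y,k)\in T^j$, then $y-x_0\notin B_{k+6\omega}$. Hence $|h|\le Cb^{-k}w(y)^{-N-2}$ on $y+B_k$, and \eqref{abs} follows.

Therefore $f_R=\lim_{K\to-\infty}f_R^K$ exists in $S'(\R^n)$, and $R\mapsto\langle f_R,h\rangle$ is a finite complex measure on $T^j$.

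\emph{Boundedness.} Let $\Sigma(x,k)=(x+B_k)\times\{k\}$. Call a set $T$ admissible if, whenever $\Sigma(x,k)$ meets $T$, we have $\Sigma(x,k')\subset T$ for all $k'\le k-2\omega$. The tents $T_m(U)$ with $m\ge\omega$ are admissible, since $B_k+B_{k'}+B_{k'+m}\subset B_{k+m}$. Finite unions and intersections of admissible sets are admissible. For admissible $T\subset T_\omega(\Omega_j)$, the number $k_T(x)=\sup\{k:\Sigma(x,k)\cap T\neq\emptyset\}$ is an integer or $-\infty$. We have
\begin{equation}\label{good}
|v_K-f^K_{T^j}|\le C2^j .
\end{equation}
Indeed, with $K'=\max\{K,k_{T^j}(x)+1\}$,
$$v_K(x)-f^K_{T^j}(x)=v_{K'}(x)+\sum_{K\le k<K'}\psi_k*(u_k\chi_{\R^n\setminus(T^j)_k})(x).$$
At most $2\omega$ terms of this sum are nonzero, and \eqref{out} applies to them and to $v_{K'}(x)$.

Next suppose that $T,T'\subset T_\omega(\Omega_j)$ are admissible and $R=T\setminus T'\subset T^j\setminus T^{j+1}$. Then
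\begin{equation}\label{bad}
|f_R^K|\le C2^j .
\end{equation}
In fact, by \eqref{out} each term of $f_R^K(x)$ is bounded by $C2^j$. The $k$-th term vanishes unless $k_{T'}(x)-2\omega<k\le k_T(x)$. When $k_{T'}(x)<k\le k_T(x)-2\omega$, we have $\Sigma(x,k)\subset R$, and the term equals $v_k(x)-v_{k+1}(x)$. So, after removing at most $4\omega+1$ terms, what remains is empty or telescopes to $v_{k_1}(x)-v_{k_2}(x)$ with $(x,k_1),(x,k_2)\in R$. Now \eqref{out} gives \eqref{bad}.

\emph{The atoms.} Let $W_{j,i}$ be the balls given by Lemma \ref{Wh} for $\Omega_j$. The tents $T_\omega(W_{j,i})$ cover $T^j$. Hence the sets
$$R_{j,i}=\big(T^j\cap T_\omega(W_{j,i})\big)\setminus\Big(T^{j+1}\cup\bigcup_{i'<i}T_\omega(W_{j,i'})\Big)$$
partition $T^j\setminus T^{j+1}$. Each $f^K_{R_{j,i}}$ is supported in $W_{j,i}$, satisfies \eqref{bad}, and has vanishing moments up to order $s$. The same is true of the weak$^*$ limit $h_{j,i}=f_{R_{j,i}}$, which is therefore $C2^j$ times an $(\infty,s)$-atom. By \eqref{abs} and \eqref{good},
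\begin{equation}\label{CZ}
f=g_j+\sum_{j'\ge j}\sum_ih_{j',i},\qquad\|g_j\|_\infty\le C2^j,
\end{equation}
with unconditional convergence in $S'(\R^n)$. Also,
$$\sum_{j,i}2^{j\theta}\chi_{W_{j,i}}\le C\sum_j2^{j\theta}\chi_{\Omega_j}\le C(f^+)^\theta .$$
If $\mu=0$, we let $j\to-\infty$ in \eqref{CZ}. The convergence remains unconditional because $\sum_{j<0}\sum_i|h_{j,i}|\le C$. If $\mu>0$, we take the least $j$ with $2^j>\mu$. Then $\|g_j\|_\infty\le C\mu\le Cf^+$ everywhere, and we apply Lemma \ref{bdd} to $g_j$.
\end{proof}

\section{Atomic characterization (proof of Theorem \ref{Th2})}

In this section (i), (ii) and (iii) refer to Theorem \ref{Th2}. We put
$$\gamma=1+(s+1)\frac{\ln\lambda_-}{\ln b}.$$
Then $1<\gamma\le s+2\le N$. The conditions $p_X>0$ and $s\ge s_X$ together say that $\gamma p_X>1$.

\subsection{Reduction to an inequality for positive functions.}
We say that $(L_r)$ holds if the function
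$$\Gamma(x)=\sup_{k\in\Z}b^{-k}\int_{x+B_k}\sum_{j:\,\ell_j\ge k}\lambda_jg_j$$
satisfies $\|\Gamma\|_X\le C\|F\|_X$ for all families and all $g_j\ge0$ supported in $D_j$ with $\|g_j\|_r\le|D_j|^{1/r}$. Thus $(L_\infty)$ is \eqref{Linf}.

\begin{Prop}\label{red}
Suppose that $\gamma p_X>1$. Then {\rm(i)}, {\rm(ii)} and $(L_r)$ are equivalent, and they imply the last assertion of Theorem \ref{Th2}.
\end{Prop}

\begin{proof}
Choose $1/p_X<\beta<\gamma$ and put $G=\sum_{m\ge0}(m+1)b^{-m\beta}F_m$. By \eqref{defp} and \eqref{AR}, $\|G\|_X\le C\|F\|_X$. Let $a_j$ be $(r,s)$-atoms associated with $D_j$, let $\varphi\in S_N$, and let $y\in x+B_k$.

If $\ell_j=k-m$ with $m\ge1$, Taylor's formula and the bound $\|a_j\|_1\le b^{\ell_j}$ give
$$|a_j*\varphi_k(y)|\le\frac{Cb^{-m}\|A^{-m}\|^{s+1}}{(1+b^{-k}\rho(x-x_j))^N}\le Cb^{-m\beta}\sum_{i\ge0}b^{-iN}\chi_{D_j^{(m+i)}}(x).$$
Since $N>\beta$, we obtain
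\begin{equation}\label{small}
\sum_{\ell_j<k}\lambda_j|a_j*\varphi_k(y)|\le CG(x).
\end{equation}
For the atoms with $\ell_j\ge k$ we use $|\varphi_k(y-\cdot)|\le C\sum_{i\ge0}b^{-iN-k}\chi_{x+B_{k+i}}$, and we form $\Gamma$ with $g_j=|a_j|$. For a fixed $i$, the atoms with $\ell_j\ge k+i$ contribute at most $Cb^{-i(N-1)}\Gamma(x)$. Those with $\ell_j=k+i-m$, $1\le m\le i$, contribute at most $Cb^{-i(N-1)-m}F_{m+\omega}(x)$. Summing in $i$ and $m$, and adding \eqref{small}, we get
\begin{equation}\label{all}
\sum_j\lambda_j|a_j*\varphi_k(y)|\le C(G(x)+\Gamma(x)).
\end{equation}

Assume $(L_r)$, and let $F\in X$. The right side of \eqref{all} is finite at some $x\in B_0$. Taking $y=0$ and $k=0$, we see that $\sum_j\lambda_ja_j$ converges unconditionally in $S'(\R^n)$. By \eqref{all}, its sum $f$ satisfies $\|M_Nf\|_X\le C\|F\|_X$. Together with Theorem \ref{Th1} this proves (i). Clearly (i) implies (ii).

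Assume (ii), and consider a finite family with functions $g_j$ as in $(L_r)$. Let $Q_j=Q(D_j)$. Let $\pi_j$ be the product of the characteristic function of $D_{Q_j}^{(-\tau)}$ and a polynomial of degree at most $s$, chosen to have the same moments up to order $s$ as $g_j$. By rescaling, $|\pi_j|\le C\chi_{Q_j}$. Hence $g_j=Ca_j+\pi_j$ with $(r,s)$-atoms $a_j$. Put $f=\sum_j\lambda_ja_j$, and take $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge\chi_{B_0}$. By \eqref{small} and \eqref{large},
$$\sum_{\ell_j\ge k}\lambda_jg_j*\varphi_k(x)\le C\big(M_Nf(x)+G(x)+\I_{2\omega+1}F(x)\big).$$
The same bound holds for $\Gamma(x)$. Since $X$ is doubling, $(L_r)$ follows.
\end{proof}

\subsection{Necessity of the vanishing moments.}
Let $\xi:\R^n\to\mathbb C$ be a nonzero linear function with $\xi(Ax)=\lambda\xi(x)$, where $|\lambda|=\lambda_-$. Fix a real $a\in C_c^\infty(B_{-\tau})$ with $|a|\le1$, vanishing moments up to order $s$, and $\alpha:=|\int a\,\xi^{s+1}|>0$. Put $a_Q=a(A^{-\ell(Q)}(\cdot-x_Q))$. This is an $(r,s)$-atom associated with a ball contained in $Q$. So (ii) gives
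\begin{equation}\label{rec}
\Big\|M_N\Big(\sum_Q\epsilon_Qc_Qa_Q\Big)\Big\|_X\le C\Big\|\sum_Qc_Q\chi_Q\Big\|_X,\qquad|\epsilon_Q|=1,
\end{equation}
for finitely supported $c\ge0$.

\begin{Lem}\label{doub}
If {\rm(ii)} holds, then $X$ is doubling.
\end{Lem}

\begin{proof}
Let $c\ge0$ be finitely supported, and let $c'$ be given by Lemma \ref{thin}. Proceeding by increasing level, choose signs $\epsilon_Q$ such that
$$\Big|\Big\langle\sum_{P\preceq Q}\epsilon_Pc'_Pa_P,a_Q\Big\rangle\Big|\ge c'_Q\|a_Q\|_2^2 .$$
Let $f=\sum_Q\epsilon_Qc'_Qa_Q$. If $c'_Q>0$, the strict ancestors of $Q$ contribute at most $c'_Q(\Lambda-1)^{-1}\|a_Q\|_1$ to $\langle f,a_Q\rangle$. For $\Lambda$ large, depending only on $a$, it follows that $c'_Q\le Cb^{-\ell(Q)}|\langle f,a_Q\rangle|$. By \eqref{test}, $c'_Q\le C_mM_Nf$ on $D_Q^{(m+\omega)}$. We conclude by \eqref{thin2}, \eqref{rec} and Lemma \ref{thin}(c).
\end{proof}

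Put $w(Q)=b^{\gamma\ell(Q)}$. On nonnegative sequences we define an operator $T$ by letting $(Tc)_P$ be $b^{-\gamma}$ times the sum of $c$ over the children of $P$. For $0<z\le1$ let $V_z=\sum_{m\ge0}z^mT^m$, that is,
$$(V_zc)_Z=\frac1{w(Z)}\sum_{Q\preceq Z}z^{\ell(Z)-\ell(Q)}c_Qw(Q).$$
If $X$ is doubling, then $T$ is bounded for $\|\cdot\|$. The following lemma is the central step.

\begin{Lem}\label{gain}
Assume {\rm(ii)}. For every integer $L\ge1$ and every $0<z\le1$,
$$\|V_z\|\le C_L+CL^{-1/2}\|V_z\|,$$
where $C_L$ does not depend on $z$, and $C$ depends neither on $z$ nor on $L$.
\end{Lem}

\begin{proof}
Let $c\ge0$ be finitely supported. Take $c'$ from Lemma \ref{thin} with $\Lambda=2$, and put $G=\sum_Qc'_Q\chi_Q$, so that $\|G\|_X\le4\|c\|$. We have $c_Q\le\sum_{Q'\succeq Q}c'_{Q'}$. Also $\sum_{Q\preceq Q'}w(Q)\le Cw(Q')$, since $\gamma>1$. Separating the cases $Q'\preceq Z$ and $Q'\succ Z$, we obtain
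\begin{equation}\label{Vthin}
(V_zc)_Z\le C(V_zc')_Z+C\inf_ZG .
\end{equation}
So it suffices to estimate $V_zc'$.

For each cube $R$ whose level is a multiple of $L$, let
\begin{align*}
\cP_R&=\{P\preceq R:\ 0\le\ell(R)-\ell(P)<L\},\\
\cQ_R&=\{Q\preceq R:\ L\le\ell(R)-\ell(Q)<2L\}.
\end{align*}
Each cube belongs to exactly one $\cP_R$ and exactly one $\cQ_R$. We divide the cubes $R$ into a bounded number of classes, the bound being independent of $L$, so that within a class all levels are congruent modulo $2L$, and cubes of equal level have disjoint balls $D_R^{(\omega+1)}$. By splitting $c'$, we may assume that it is supported on the sets $\cQ_R$ of finitely many cubes $R$ of one class. Only these $R$ are considered below.

Take $\phi\in C_c^\infty(B_1)$ equal to $\xi^{s+1}$ on $B_0$, and let $\phi_P=b^{-\ell(P)}\phi(A^{-\ell(P)}(\cdot-x_P))$. By the vanishing moments of $a$ and the identity $b^\gamma=b\lambda_-^{s+1}$,
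\begin{equation}\label{exact}
w(P)|\langle a_Q,\phi_P\rangle|=\alpha\,w(Q),\qquad Q\preceq P .
\end{equation}
Fix $R$, and let $\Psi=\sum_{P\in\cP_R}\pm w(P)\phi_P$ with independent random signs. Every $Q\in\cQ_R$ has $L$ ancestors in $\cP_R$. By \eqref{exact} and Khintchine's inequality, the mean of $|\langle a_Q,\Psi\rangle|$ is at least $C^{-1}\sqrt L\,w(Q)$. Hence some choice of signs satisfies
$$\sum_{Q\in\cQ_R}c'_Q|\langle a_Q,\Psi\rangle|\ge C^{-1}\sqrt L\sum_{Q\in\cQ_R}c'_Qw(Q).$$
For suitable unimodular $\epsilon_Q$, the left side is $\langle f_R,\Psi\rangle$, where $f_R=\sum_{Q\in\cQ_R}\epsilon_Qc'_Qa_Q$. It is therefore at most $\sum_{P\in\cP_R}w(P)|\langle f_R,\phi_P\rangle|$.

We now go through the cubes $R$ by increasing level, replacing $f_R$ by $-f_R$ if necessary. Since $|u+v|+|u-v|\ge2|v|$, we can arrange that the numbers
$$d_P=\Big|\Big\langle f_R+\sum_{\ell(R')<\ell(R)}f_{R'},\phi_P\Big\rangle\Big|,\qquad P\in\cP_R,$$
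satisfy, for every $R$,
\begin{equation}\label{mass}
\sum_{Q\in\cQ_R}c'_Qw(Q)\le CL^{-1/2}\sum_{P\in\cP_R}d_Pw(P).
\end{equation}
We put $d_P=0$ for all other cubes.

Let $f=\sum_Rf_R$ and $P\in\cP_R$. The support of $\phi_P$ lies in $D_R^{(\omega+1)}$, where the other functions $f_{R'}$ of the same level vanish. If $\ell(R')>\ell(R)$, then $\ell(R')\ge\ell(R)+2L$, so every cube in $\cQ_{R'}$ has level greater than $\ell(P)$. By \eqref{test} and \eqref{large}, $d_P\le C(M_Nf+\I_{2\omega+1}G)$ on $P$. Thus \eqref{rec} and Lemma \ref{doub} give $\|d\|\le C\|c\|$, with $C$ independent of $L$.

Finally, let $Q\in\cQ_R$, $Q\preceq Z$ and $\ell(Z)-\ell(Q)\ge2L$. Then $R\preceq Z$, and $z^{\ell(Z)-\ell(Q)}\le z^{\ell(Z)-\ell(P)}$ for all $P\in\cP_R$. So \eqref{mass} implies
$$V_zc'\le\sum_{m<2L}T^mc'+CL^{-1/2}V_zd .$$
Taking quasinorms and using \eqref{Vthin}, we obtain the lemma.
\end{proof}

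\begin{Prop}\label{mom}
If {\rm(ii)} holds, then $\gamma p_X>1$.
\end{Prop}

\begin{proof}
By Lemma \ref{doub}, $\varrho=\lim_m\|T^m\|^{1/m}=\inf_m\|T^m\|^{1/m}$ is finite. Suppose that $\varrho\ge1$, and put $z_0=1/\varrho$. For $z<z_0$ we have $\|V_z\|<\infty$ by \eqref{AR}. Lemma \ref{gain}, with $L$ fixed and large, then bounds $\|V_z\|$ independently of $z<z_0$. By the Fatou property $V_{z_0}$ is bounded. But $V_{z_0}^2=\sum_m(m+1)z_0^mT^m$, so
$$m+1\le(m+1)z_0^m\|T^m\|\le\|V_{z_0}\|^2$$
for all $m$, which is absurd. Hence $\varrho<1$, and $\|T^m\|\le Cb^{-m\delta}$ for some $0<\delta<\gamma-1$.

Given a family, let $c_Q=\sum_{j:\,Q(D_j)=Q}\lambda_j$. Then $\|c\|\le\|F\|_X$. If $P$ is the $m$-th ancestor of $Q(D_j)$, then $D_j^{(m)}\subset D_P^{(2\omega)}$. At each level the balls $D_P^{(2\omega)}$ have bounded overlap. Therefore
$$F_m\le Cb^{m\gamma}\sup_P(T^mc)_P\chi_{D_P^{(2\omega)}},$$
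and $\|F_m\|_X\le Cb^{m(\gamma-\delta)}\|F\|_X$.
\end{proof}

\subsection{The size of the atoms.}

\begin{Prop}\label{size}
Let $X$ be doubling and $1\le r<\infty$. Then $(L_r)$ holds if and only if $r>r_X$.
\end{Prop}

\begin{proof}
Suppose that \eqref{defr} holds with some $t<r$, and consider a finite family. Apply Lemma \ref{group}, with $m=3\omega$, to the cubes $Q(D_j)$ and the functions $\lambda_jg_j/C$. If $k\le\ell_j$ and $x+B_k$ meets $D_j$, then $x\in D_j^{(\omega)}\subset W_i$, where $j\in J_i$. So $\Gamma\le C\sum_i\chi_{W_i}M_{HL}h_i$. By the weak type $(r,r)$ inequality, the sets $E_{i,l}=\{x\in W_i:M_{HL}h_i(x)>C2^l\mu_i\}$ satisfy $|E_{i,l}|\le2^{-lr}|W_i|$. Moreover,
$$\Gamma\le C\sum_i\mu_i\chi_{W_i}+C\sum_{l\ge0}2^l\sum_i\mu_i\chi_{E_{i,l}} .$$
The $l$-th term has quasinorm at most $C2^{l(1-r/t)}\|F\|_X$, and \eqref{AR} gives $(L_r)$.

Conversely, assume $(L_r)$. For cubes $Q_j$ and functions $g_j\ge0$ supported in $Q_j$ with $\|g_j\|_r\le\lambda_j|Q_j|^{1/r}$, we have
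\begin{equation}\label{dy}
\Big\|\sup_P\frac{\chi_P}{|P|}\int_P\sum_{j:\,Q_j\succeq P}g_j\Big\|_X\le C\Big\|\sum_j\lambda_j\chi_{Q_j}\Big\|_X .
\end{equation}
To see this, use Lemma \ref{group} with $m=\omega$ and apply $(L_r)$ to the family $(\mu_i,W_i)$ and the functions $h_i/(C\mu_i)$. If $x\in P$ and $k=\ell(P)+\omega$, then $P\subset x+B_k$, and each $j$ with $Q_j\succeq P$ belongs to a group with $\ell(W_i)\ge k$. This proves \eqref{dy}. By differentiation, the function on the left of \eqref{dy} dominates $\sum_jg_j$ a.e.

For $0<\varepsilon\le1$, let $\sigma(\varepsilon)\le1$ be the least constant such that
$$\Big\|\sum_j\lambda_j\chi_{E_j}\Big\|_X\le\sigma(\varepsilon)\|G\|_X,\qquad G=\sum_j\lambda_j\chi_{Q_j},$$
for all layered families of cubes and all $E_j\subset Q_j$ with $|E_j|\le\varepsilon|Q_j|$. Given such sets and $\varepsilon\le\delta<1$, let $\cP_j(\delta)$ consist of the maximal cubes $P\preceq Q_j$ with $|E_j\cap P|>\delta|P|$. These cubes are disjoint, cover $E_j$ up to a null set, and satisfy $|E_j\cap P|\le c_0\delta|P|$. Their total measure is at most $(\varepsilon/\delta)|Q_j|$. With the coefficients $\lambda_j$ they form a layered family. Therefore
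\begin{equation}\label{sub}
\sigma(\varepsilon)\le\sigma(c_0\delta)\,\sigma(\varepsilon/\delta),\qquad\varepsilon\le\delta\le1/c_0 .
\end{equation}
We claim that
\begin{equation}\label{littleo}
\lim_{J\to\infty}2^{J/r}\sigma(2^{-J})=0 .
\end{equation}
Let $\varepsilon=2^{-J}$. For $0\le i<J$, put $\cP_{j,i}=\cP_j(2^{i-J})$, and let $U_{j,i}$ be the union of these cubes. Then $|U_{j,i}|\le2^{-i}|Q_j|$.

\emph{The case $r>1$.} The function $G_j=\sum_{i<J}2^{i/r}\chi_{U_{j,i}}$ is comparable to its largest term, so $\|G_j\|_r^r\le CJ|Q_j|$. By \eqref{dy}, $\|\sum_j\lambda_jG_j\|_X\le CJ^{1/r}\|G\|_X$. Apply \eqref{dy} again, now to all the cubes $P\in\cP_{j,i}$, with coefficients $c_0\lambda_j2^{i/r}$ and functions $\lambda_j2^{J/r}\chi_{E_j\cap P}$. We get
$$J2^{J/r}\Big\|\sum_j\lambda_j\chi_{E_j}\Big\|_X\le C\Big\|\sum_j\lambda_jG_j\Big\|_X\le CJ^{1/r}\|G\|_X,$$
which proves \eqref{littleo}.

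\emph{The case $r=1$.} Fix an integer $\nu>1/\kappa$, and let $J$ be so large that $J^\nu\le2^J$. Split the family into $2J$ classes according to $\log_2\lambda_j$ modulo $2J$. For one class, put
$$H_l=\sum_j\sum_{i<J}\lambda_j(i+1)^l2^i\chi_{U_{j,i}},\qquad0\le l\le\nu .$$
At each point, any two nonzero terms differ by a factor of at least $2$. So $H_l$ is at most twice its largest term. The function $\lambda_j2^J\chi_{E_j}$ has mean at least $\lambda_j2^i$ on each cube of $\cP_{j,i}$. Hence \eqref{dy} gives $\|H_0\|_X\le C\|G\|_X$.

For $l<\nu$, apply \eqref{dy} to the cubes $P\in\cP_{j,i}$, with coefficients $c_0\lambda_j(i+1)^l2^i$ and functions $\lambda_j(i+1)^l2^J\chi_{E_j\cap P}$. A cube $P'\in\cP_{j,i'}$ satisfies $P'\preceq P$ for some $P\in\cP_{j,i}$, for each $i\le i'$. Thus, on $P'$, the function on the left of \eqref{dy} is at least
$$\lambda_j2^{i'}\sum_{i\le i'}(i+1)^l\ge\frac{\lambda_j2^{i'}(i'+1)^{l+1}}{l+1}.$$
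It follows that $\|H_{l+1}\|_X\le C(l+1)\|H_l\|_X$. Also $H_\nu\ge J^\nu2^{J-1}\sum_j\lambda_j\chi_{E_j}$ a.e. Adding the classes by \eqref{AR}, we find $\sigma(2^{-J})\le CJ^{1/\kappa-\nu}2^{-J}$. This proves \eqref{littleo}.

By \eqref{littleo} there is $\delta\le1/c_0$ with $\sigma(c_0\delta)<\delta^{1/r}$. Hence $\sigma(c_0\delta)\le\delta^{1/t}$ for some $t<r$. Iterating \eqref{sub}, we obtain $\sigma(\varepsilon)\le C\varepsilon^{1/t}$.

It remains to pass from cubes to balls. Consider a finite layered family of balls, and sets $E_j$ as in \eqref{defr}. For each value $\mu$ of the coefficients, take the maximal cubes among those $P\in\D_{\ell_j}$ that meet $D_j$, where $\lambda_j=\mu$, and give them the coefficient $\mu$. These cubes cover the corresponding balls and form a layered family with $G\le2\I_{4\omega}F$. If $D_j$ meets one of these cubes $P$ and has the same coefficient, then $\ell_j\le\ell(P)$ by maximality, so $D_j\subset D_P^{(2\omega)}$. As these balls are disjoint, $|P\cap\bigcup_{\lambda_j=\mu}E_j|\le C\varepsilon|P|$. The bound for $\sigma$ and the doubling property now give \eqref{defr}. Hence $r_X\le t<r$.
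\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Clearly (i) implies (ii). If (ii) holds, then $\gamma p_X>1$ by Proposition \ref{mom}, and $(L_r)$ holds by Proposition \ref{red}. For $r=\infty$ this gives (iii) directly. For $r<\infty$ we use Proposition \ref{size}.

Assume (iii). If $r>r_X$, choose a finite $r_1\in[1,r]$ with $r_1>r_X$. Proposition \ref{size} gives $(L_{r_1})$, and H\"older's inequality gives $(L_r)$. If $r=r_X=\infty$, then $(L_r)$ is assumed. In both cases Proposition \ref{red} completes the proof.
\end{proof}

\section{Finite atomic decomposition (proof of Theorem \ref{Th3})}

We follow the scheme of Meda, Sj\"ogren and Vallarino \cite{MSV}. One inequality is Theorem \ref{Th2}(ii). For the other, let $f\neq0$ belong to $L^r(\R^n)$, be supported in $D=x_0+B_\ell$, and have vanishing moments up to order $s$. Put $m_0=\inf_DM_Nf$, which is positive by \eqref{test}. We keep the notation of Section 3.

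Since $\eta$ and $\Phi$ have compact support, there is $m\in\N$, independent of $f$, such that only the levels $k\ge\ell$ contribute to $f^+$ outside $D^{(m)}$. Let $\vartheta\in C_c^\infty(\R^n)$ equal $1$ on $B_0$. For $k\ge\ell$ we have $u_k(y)=f*\Psi_\ell(x_0)$, where
$$\Psi(z)=b^{\ell-k}\vartheta(z)\,\eta\big(A^{-k}(y-x_0)+A^{\ell-k}z\big)$$
belongs to $CS_N$ uniformly in $k$ and $y$. The same applies to $v_k$. So $f^+\le C_1m_0$ outside $D^{(m)}$.

Choose $j$ with $C_1m_0<2^j\le2C_1m_0$. Then $\Omega_j\subset D^{(m)}$. The series in \eqref{CZ} converges in $L^r(\R^n)$, because $\sum|h_{j',i}|\le Cf^+\le CM_{HL}f$. Hence $g_j$ is supported in $D^{(m)}$ and has vanishing moments up to order $s$. After removing sufficiently many terms of the series, finite in number, the sum of $g_j$ and the remaining terms is $Cm_0$ times an $(r,s)$-atom associated with $D^{(m)}$. We obtain a finite representation of $f$ with
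$$F\le CM_Nf+Cm_0\chi_{D^{(m)}}\le CM_Nf+C\I_{m+2\omega}(M_Nf).$$
Since $X$ is doubling, $\|F\|_X\le C\|M_Nf\|_X$. \qed

\section{Applications (proof of Theorem \ref{Th4})}

We use an estimate of the type introduced by Frazier and Jawerth \cite{FJ}:
\begin{equation}\label{FJ}
F_m\le Cb^{m/t}\big(M_{HL}(F^t)\big)^{1/t},\qquad0<t\le1 .
\end{equation}
Indeed, let $P$ run over the cubes of $\D_{k-\omega}$ contained in $x+B_{k+m+\omega}$. Then
$$\Big(\sum_{\ell_j=k}\lambda_j\chi_{D_j^{(m)}}(x)\Big)^t\le\Big(\sum_P\inf_PF\Big)^t\le\sum_P\inf_PF^t\le Cb^mM_{HL}(F^t)(x).$$

Suppose that $X$ is rearrangement invariant, that is, $g^*\le f^*$ implies $\|g\|_X\le\|f\|_X$. Let $\mu_f$ be the distribution function of $f$. Let $h(u)$ be the norm on $X$ of the dilation $f\mapsto f(u^{-1/n}\cdot)$, which multiplies $\mu_f$ by $u$. The lower Boyd index $\underline p$ is the supremum of those $p$ with $h(u)\le Cu^{1/p}$ for $u\ge1$. The upper Boyd index $\overline p$ is the infimum of those $p$ with $h(u)\le Cu^{1/p}$ for $u\le1$ (see \cite{Mo}).

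\begin{Prop}\label{ri}
If $X$ is rearrangement invariant, then $p_X=\min\{1,\underline p\}$ and $r_X=\overline p$.
\end{Prop}

\begin{proof}
We work with finite families. Adding disjointly supported dilates of the functions $2^{-i}F$ and using \eqref{AR}, we see that if $\mu_G(\alpha)\le\sum_{i\ge0}u_i\mu_F(2^i\alpha)$ for all $\alpha>0$, then
\begin{equation}\label{dist}
\|G\|_X^\kappa\le C\sum_{i\ge0}\big(2^{-i}h(u_i)\big)^\kappa\|F\|_X^\kappa .
\end{equation}
Let $t<\min\{1,\underline p\}$ and $G=(\frac12M_{HL}(F^t))^{1/t}$. The weak type inequality gives
$$\mu_G(\alpha)\le C\alpha^{-t}\int_{\{F>\alpha\}}F^t\le C\sum_{i\ge0}2^{it}\mu_F(2^i\alpha).$$
By \eqref{dist} and \eqref{FJ}, $p_X\ge t$. For a layered family and sets $E_j$ as in \eqref{defr}, the function $G=\frac12\sum_j\lambda_j\chi_{E_j}\le\sup_j\lambda_j\chi_{E_j}$ satisfies $\mu_G(\alpha)\le\varepsilon\sum_{i\ge0}\mu_F(2^i\alpha)$. Thus $\|G\|_X\le Ch(\varepsilon)\|F\|_X$, and $r_X\le\overline p$.

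For the reverse inequalities, note that $h(2)<\infty$ by the quasi-triangle inequality and the Fatou property. Approximate a function from below by simple functions, round their values down to powers of $2$, and replace each level set by finitely many disjoint balls having between one half and all of its measure. This shows that, up to a fixed constant, $h(u)$ can be tested on the functions $F$ of finite layered families of disjoint balls. If $|E_j|=\varepsilon|D_j|$, the distribution function of $\sum_j\lambda_j\chi_{E_j}$ is $\varepsilon\mu_F$. So $\overline p\le r_X$. If the balls are placed so that the $D_j^{(m)}$ are disjoint, then $\mu_{F_m}=b^m\mu_F$. So $p_X\le\underline p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $X=\Lor$. Let $\tilde p,\tilde q$ equal $p(0),q(0)$ on $(0,1]$ and $p(\infty),q(\infty)$ on $(1,\infty)$. Put $y(t)=t^{1/\tilde p(t)}f^*(t)$ and $v(t)=\min\{t,1/t\}$. By the logarithmic conditions, $t^{1/p(t)}\approx t^{1/\tilde p(t)}$ and $v^{q}\approx v^{\tilde q}$. So the modular of $f$ is comparable to $\int_0^\infty y^q\,dt/t$.

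Suppose that this integral, or $\int_0^\infty y^{\tilde q}\,dt/t$, is at most $1$. Since $y(t)\le Cy(t')$ for $t/2\le t'\le t$, we have $y\le C$. Where $y\ge v$ it follows that $y^q\approx y^{\tilde q}$. Elsewhere both powers are at most $v^{q_-}$, which is integrable for $dt/t$. So the other integral is at most $C$. By homogeneity and the monotonicity of $f^*$,
\begin{equation}\label{disc}
\|f\|_X\approx\big\|(y(2^k))_{k\le0}\big\|_{\ell^{q(0)}}+\big\|(y(2^k))_{k>0}\big\|_{\ell^{q(\infty)}} .
\end{equation}

Let $m\in\Z$ and $e_m=\max\{2^{m/p(0)},2^{m/p(\infty)}\}$. Replacing $f^*$ by $f^*(2^{-m}\cdot)$ shifts the sequence $(y(2^k))$ by $m$ places and multiplies each entry by at most $e_m$. Only $|m|$ entries pass from one term of \eqref{disc} to the other. Also, $\|\chi_E\|_X\approx|E|^{1/\tilde p(|E|)}$. Consequently
$$C^{-1}e_m\le h(2^m)\le C(1+|m|)^{1/q_-}e_m .$$
Together with \eqref{disc} and $(f+g)^*(2t)\le f^*(t)+g^*(t)$, this shows that $\|\cdot\|_X$ is a quasinorm. The Fatou property follows from monotone convergence. Hence $X$ is a rearrangement invariant ball quasi-Banach function space, with $\underline p=\min\{p(0),p(\infty)\}$ and $\overline p=\max\{p(0),p(\infty)\}<\infty$. Proposition \ref{ri} and Theorem \ref{Th2} complete the proof.
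\end{proof}

\begin{Rem}
The hypotheses of \cite{WYY} imply condition (iii) of Theorem \ref{Th2}, in the range of $r$ and $s$ considered there. Indeed, $\chi_{D^{(m)}}\le b^mM_{HL}\chi_D$. So an inequality $\|\sum_j(M_{HL}f_j)^{1/p}\|_X\le C\|\sum_j|f_j|^{1/p}\|_X$ with $p<1$ gives $p_X\ge p$. Next, let $\theta<p_0$ and $u=(p_0/\theta)'$. Suppose that $Y=\{g:|g|^{1/\theta}\in X\}$ is a ball Banach function space and that $g\mapsto(M_{HL}|g|^u)^{1/u}$ is bounded on $Y'$. If $E\subset D$ and $|E|\le\varepsilon|D|$, then $\int_E|g|\le\varepsilon^{\theta/p_0}\int_D(M_{HL}|g|^u)^{1/u}$. Duality gives $r_X\le p_0$.
\end{Rem}

\begin{Rem}\label{Rem2}
Condition \eqref{Linf} holds if $M_{HL}$ is bounded on $X$. In that case $p_X=1$ by \eqref{FJ}, so $(\infty,0)$-atoms characterize the Hardy space. This includes $X=L^\infty(\R^n)$.

It also holds if $X$ is doubling and $A\Delta$ is a scalar multiple of $\Delta$. In that case, by convexity, a ball of level at least $k$ that meets $x+B_k$ contains a translate of $B_k$ meeting $x+B_k$. It therefore contains one of the boundedly many cubes of $\D_{k-\omega}$ inside $x+B_{k+2\omega}$. So the function in \eqref{Linf} is at most $C\I_{3\omega}F$.

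In general, however, \eqref{Linf} does not follow from $p_X>0$. Let $A=\operatorname{diag}(2,8)$, let $\Delta$ be a disc, and let
$$\|f\|_X=\sup_{z\in\R^2}\|f\chi_{z+[0,1]^2}\|_p,\qquad0<p<1 .$$
The operator $M_{HL}$ is bounded on the analogous space with any exponent greater than $1$, so $p_X\ge p$ by \eqref{FJ}. Fix a small $\varepsilon>0$. Translate $B_\ell$ upwards until its section by the horizontal axis is $(-2\varepsilon,2\varepsilon)$. Its lowest point then lies at depth comparable to $\varepsilon^22^\ell$. By convexity, as $\ell\to\infty$ these ellipses converge on bounded sets to the strip $\{|x_1|<2\varepsilon\}$. Hence, for any $J$, we can choose successively balls $D_1,\dots,D_J$ of positive level which contain $[-\varepsilon,\varepsilon]\times[-1,1]$, and any two of which meet only in $\{|x_1|\le3\varepsilon\}$. With $\lambda_j=1$ we have $\|F\|_X\le C(1+J\varepsilon^{1/p})$. The left side of \eqref{Linf} is at least $J\varepsilon/C$, as the term $k=0$ shows. Taking $J\approx\varepsilon^{-1/p}$ and letting $\varepsilon\to0$, we see that \eqref{Linf} fails.
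\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABR} V. Almeida, J. J. Betancor and L. Rodr\'{\i}guez-Mesa, \emph{Anisotropic Hardy-Lorentz spaces with variable exponents}, Canad. J. Math. 69 (2017); arXiv:1601.04487.

\bibitem{Bow} M. Bownik, \emph{Anisotropic Hardy spaces and wavelets}, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{Ca} A. P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. 51 (1974), 269--274.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, \emph{A new proof of the atomic decomposition of Hardy spaces}, arXiv:1409.0419.

\bibitem{EKS} L. Ephremidze, V. Kokilashvili and S. Samko, \emph{Fractional, maximal and singular operators in variable exponent Lorentz spaces}, Fract. Calc. Appl. Anal. 11 (2008), 407--420.

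\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem{La} R. H. Latter, \emph{A characterization of $H^p(\R^n)$ in terms of atoms}, Studia Math. 62 (1978), 93--101.

\bibitem{LP} A. K. Lerner and C. P\'erez, \emph{A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz-Shimogaki theorem}, Indiana Univ. Math. J. 56 (2007), 2697--2722.

\bibitem{LiYY} C. Li, X. Yan and D. Yang, \emph{Anisotropic ball Campanato-type function spaces and their applications}, arXiv:2304.12120.

\bibitem{LYY} J. Liu, D. Yang and W. Yuan, \emph{Anisotropic Hardy-Lorentz spaces and their applications}, Sci. China Math. 59 (2016), 1669--1720.

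\bibitem{MSV} S. Meda, P. Sj\"ogren and M. Vallarino, \emph{On the $H^1$-$L^1$ boundedness of operators}, Proc. Amer. Math. Soc. 136 (2008), 2921--2931.

\bibitem{Mo} S. J. Montgomery-Smith, \emph{The Hardy operator and Boyd indices}, arXiv:math/9412214.

\bibitem{Ro} P. Rocha, \emph{A note on variable (Hardy-)Lorentz spaces}, arXiv:2607.10423.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, \emph{Hardy spaces for ball quasi-Banach function spaces}, Dissertationes Math. 525 (2017), 1--102.

\bibitem{SIN} Y. Sawano, M. Izuki and T. Noi, \emph{Vector-valued Hardy-Littlewood maximal inequalities on ball Banach function spaces}, arXiv:2608.15511.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{WYY} Z. Wang, X. Yan and D. Yang, \emph{Anisotropic Hardy spaces associated with ball quasi-Banach function spaces and their applications}, Kyoto J. Math. 64 (2024).

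\end{thebibliography}

\end{document}
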